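\documentclass[11pt,a4paper]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
{\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]}
\numberwithin{equation}{section}

\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\e}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\begin{LARGE}
{\bf A short derivation of the determinant formula for scalar products
in the cyclic eight-vertex solid-on-solid model}
\end{LARGE}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{abstract}
We give a short proof of the formula of Levy-Bencheton and Terras which expresses,
in the cyclic solid-on-solid model, the scalar product of a Bethe eigenstate with an
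arbitrary state of Bethe type as a single determinant.
The scalar product is multilinear in the vacuum eigenvalues. We compute each of its
coefficients on an auxiliary chain, where one application of the transfer matrix per
rapidity reduces it to a domain wall partition function.
The argument fixes the normalization, and holds for arbitrary inhomogeneities and for
every off-diagonal solution of the Bethe equations.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Most exact results on correlation functions obtained by algebraic Bethe Ansatz start
from a determinant formula for the scalar product of an eigenstate of the transfer
matrix with an arbitrary state of Bethe type. For the six-vertex $R$-matrix this formula
is due to Slavnov \cite{Sla89}, who built on the work of Korepin \cite{Kor82} and
Izergin \cite{Ize87}. It has since been derived by means of the $F$-basis \cite{KitMT99},
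by direct summation \cite{Ovc00}, and by interpolation \cite{Whe11}.

In the eight-vertex solid-on-solid (SOS) model \cite{Bax73,FelV96} the $R$-matrix
depends on a height, and the known formula for the domain wall partition function is a
sum of determinants \cite{Ros09}. Levy-Bencheton and Terras showed that, in the cyclic
model, the scalar product is nevertheless a single determinant once the height is summed
over \cite[Theorem~3.1]{LevT13}. Their proof uses the dynamical $F$-basis
\cite{AlbBFPR00} and takes Rosengren's formula \cite{Ros09} as the initial condition of
a recursion over the creation operators. Each step of this recursion is a long identity
between sums of elliptic determinants.

Shorter arguments, based on the action of the transfer matrix, were later found for
non-dynamical models. Liashyk \cite{Lia19} identifies the scalar product with a
coefficient of a multiple action, using the leading term of the norm formula. Belliard
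and Slavnov \cite{BelS19} obtain a homogeneous linear system, which determines the
scalar product up to a factor when its rank is maximal. Slavnov, Zabrodin and Zotov
\cite{SlaZZ20} carried this last method over to the eight-vertex model at rational
anisotropy, where it leaves a function of the Bethe roots undetermined.

The purpose of this article is to prove the theorem of \cite{LevT13}, normalization
included, without the $F$-basis, its recursion, or a linear system. The scalar product
is linear in the pair of vacuum eigenvalues $(a(v_j),d(v_j))$ attached to each free
rapidity $v_j$. It is therefore enough to know it when each $v_j$ is a zero of $a$ or
of $d$, and this can be arranged by changing the chain while keeping the Bethe roots.
The eigenvalue equation then moves any rapidity from a zero of $a$ to the adjacent zero
of $d$, and when all rapidities are zeros of $d$ the lattice freezes to a domain wall
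partition function. The $2^n$ terms obtained in this way are those of the column
expansion of the determinant.

The ingredients are classical. Multilinearity, and the idea of isolating a coefficient
by a suitable choice of model, come from \cite{Kor82}. The operator identity behind our
use of the eigenvalue equation is the simplest case of the solution of the quantum
inverse problem \cite{KitMT99,MaiT00}. The formula for the partition function is
Rosengren's; we include a proof, which is a variant of his, so that no part of the
computation is left to a reference. What we have not found in the literature is the use
of Lemma~\ref{lem-shift} on an auxiliary chain to obtain all the coefficients from a
single one.

The article is organized as follows. Section~\ref{sec-SOS} introduces the model and its
Bethe states. Section~\ref{sec-sc} contains the computation of the scalar product and
ends with the theorem. Three short appendices deal with theta functions, with the
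partition function, and with the commutation relations.

\section{The cyclic SOS model and its Bethe states}
\label{sec-SOS}

Let $\eta=r/L$, with $r$ and $L\ge 2$ coprime, and let $[u]=\theta_1(\eta u;\tau)$.
This function is odd, satisfies $[u+L]=(-1)^r[u]$, and has simple zeros on the lattice
$\Lambda=\eta^{-1}(\mathbb{Z}+\tau\mathbb{Z})$. The height $s$ runs over
$s_0+\mathbb{Z}$, where $s_0$ is such that $[s]$ never vanishes. In the basis
$\e_\pm\otimes\e_\pm$ of $\mathbb{C}^2\otimes\mathbb{C}^2$, the $R$-matrix is
\begin{equation}\label{R-mat}
  R(u;s)=
  \begin{pmatrix} [u+1] & 0 & 0 & 0 \\
                  0 & b(u;s) & c(u;s) & 0 \\
                  0 & \bar{c}(u;s) & \bar{b}(u;s) & 0 \\
                  0 & 0 & 0 & [u+1]
  \end{pmatrix},
  \qquad
  \begin{aligned}
   b(u;s)&=\frac{[s+1][u]}{[s]},\\
   c(u;s)&=\frac{[s+u][1]}{[s]},
  \end{aligned}
\end{equation}
with $\bar b(u;s)=b(u;-s)$ and $\bar c(u;s)=c(u;-s)$. It is $[u+1]$ times the
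$R$-matrix of \cite{LevT13}; see Remark~\ref{rem-norm}. Note that $R(0;s)=[1]\,P$, where
$P$ is the permutation operator.

Consider a chain of $N$ sites with arbitrary inhomogeneities $\xi_1,\dots,\xi_N$, and let
$h_k$ act as $\pm1$ on the vector $\e_\pm$ of site $k$. The monodromy matrix is
\begin{equation}\label{monodromy}
 R_{aN}(u-\xi_N;s+h_1+\dots+h_{N-1})\cdots R_{a1}(u-\xi_1;s)
 =\begin{pmatrix} A(u;s) & B(u;s) \\ C(u;s) & D(u;s) \end{pmatrix}_{\!\![a]}.
\end{equation}
Its entries obey the quadratic relations recalled in Appendix~\ref{app-com}. The
reference state $\ket{0}=\e_+^{\otimes N}$ is annihilated by $C$, and
\begin{equation}\label{vacuum}
  A(u;s)\ket{0}=a(u)\ket{0},\qquad
  D(u;s)\ket{0}=\frac{[s-1]}{[s+N-1]}\,d(u)\ket{0},
\end{equation}
where
\begin{equation}
  d(u)=\prod_{k=1}^N[u-\xi_k],\qquad a(u)=d(u+1).
\end{equation}

Let $N=2n+\aleph L$ with $\aleph\in\mathbb{Z}$. We set $\eps=(-1)^{r\aleph}$, so that
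$[s+N-2n]=\eps[s]$. For $u=(u_1,\dots,u_n)$ and $v=(v_1,\dots,v_n)$ we define
\begin{align}
 \ket{v;s}&=\varphi(s)\,B(v_1;s)\cdots B(v_n;s-n+1)\ket{0},
 &\varphi(s)&=\prod_{j=1}^n\frac{[1]}{[s-j]},\\
 \bra{u;s}&=\widetilde\varphi(s)\,\bra{0}C(u_n;s-n)\cdots C(u_1;s-1),
 &\widetilde\varphi(s)&=\prod_{j=0}^{n-1}\frac{[s+j]}{[1]}.
\end{align}
These vectors are symmetric in their rapidities. The Bethe states and dual Bethe states
of the cyclic model are the $L$-periodic functions $s\mapsto\omega_v^{s}\ket{v;s}$ and
$s\mapsto\omega_u^{-s}\bra{u;s}$, where $\omega_u^L=\omega_v^L=(-1)^{rn}$. Their scalar
product is
\begin{equation}\label{def-sc}
  \mathbf{S}_n(u,\omega_u;v,\omega_v)
  =\frac1L\sum_{s\,\in\, s_0+\mathbb{Z}/L\mathbb{Z}}
   \frac{\omega_v^s}{\omega_u^s}\,\moy{u;s\,|\,v;s}.
\end{equation}

It is convenient to attach to $(u,\omega_u)$ the three functions
\begin{equation}\label{alpha-delta}
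  Q(z)=\prod_{i=1}^n[u_i-z],\quad
  \alpha(z)=\eps\,a(z)\,Q(z-1),\quad
  \delta(z)=\omega_u^{-2}\,d(z)\,Q(z+1).
\end{equation}
The Bethe equations then read
\begin{equation}\label{Bethe}
  \alpha(u_i)+\delta(u_i)=0,\qquad i=1,\dots,n.
\end{equation}
As usual, solutions are understood to be off-diagonal: the $u_i$ are distinct modulo
$\Lambda$. For such a solution the dual Bethe state is an eigenstate of the transfer
matrix (see \cite{FelV96} and Appendix~\ref{app-com}), which means that
\begin{multline}\label{eigen}
  \omega_u\bra{u;s-1}A(z;s-1)+\omega_u^{-1}\bra{u;s+1}D(z;s+1)=t(z)\,\bra{u;s},\\
  t(z)=\eps\,\omega_u\,\frac{\alpha(z)+\delta(z)}{Q(z)}.
\end{multline}

\section{Computation of the scalar product}
\label{sec-sc}

We first work at a fixed height. With $u$ fixed, we set
\begin{equation}\label{def-F}
  F(v;s)=\frac{\Delta(v)}{[s]}\,\moy{u;s\,|\,v;s},\qquad
  \Delta(v)=\prod_{j<k}[u_j-u_k][v_k-v_j].
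\end{equation}
This function is entire and antisymmetric in $v$. It will be determined by three lemmas.
The first one is the dynamical form of an observation of Korepin \cite{Kor82}, and holds
for any $N$.

\begin{lemma}\label{lem-lin}
Let the $2n$ points $u_i,v_j$ be distinct modulo $\Lambda$. Then $\moy{u;s\,|\,v;s}$ is a
linear combination of products which contain, for each of these points $x$, exactly one
factor $a(x)$ or $d(x)$. The coefficients do not depend on the inhomogeneities, and
depend on $N$ only modulo $2L$.
\end{lemma}

\begin{proof}
Take the rightmost operator which is not a $B$, move it to the right by means of
\eqref{AB}--\eqref{CB}, and repeat. Each relation replaces a product of two operators by
products of two operators with the same two rapidities. In a term which does not vanish,
every rapidity thus ends up in exactly one operator $A$ or $D$ acting on $\ket{0}$. The
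inhomogeneities enter only at this last step, through \eqref{vacuum}. The length $N$
enters the remaining factors only through functions $[s+N+k]$, $k\in\mathbb{Z}$, which are
$2L$-periodic.
\end{proof}

In particular the scalar product is symmetric in $\xi_1,\dots,\xi_N$, for all $u$ and $v$
by continuity. We may therefore order the sites as we wish.

Let $X$ be the shift operator $(Xg)(s)=g(s-1)$, let $\gamma$ be a generic parameter, and
write $|u|=u_1+\dots+u_n$. We define
\begin{gather}
  \rho_\gamma(y)=\frac{[y+\gamma]}{[y]\,[\gamma]},\qquad
  M_i(z)=\rho_\gamma(u_i-z)-\rho_\gamma(u_i-z+1)\,X,\label{def-M}\\
  W(w;s)=\frac{1}{[s+\gamma+|u|-|w|]}\,\det_n\big[M_i(w_j)\big]\cdot\frac{[s+\gamma]}{[s]}.
  \label{def-W}
\end{gather}
Here and below, such a determinant is a Laurent polynomial in $X$ whose coefficients do
not depend on $s$, and it acts on the function to its right.

\begin{lemma}\label{lem-freeze}
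If $N\ge n$ and $w=(\xi_1,\dots,\xi_n)$, then
\begin{equation}\label{F-xi}
  F(w;s)=\prod_{i=1}^n d(u_i)\,\prod_{j=1}^n\alpha(w_j)\cdot W(w;s).
\end{equation}
\end{lemma}

\begin{proof}
Apply $B(\xi_j;\cdot)$ to $\e_-^{\otimes(j-1)}\otimes\e_+^{\otimes(N-j+1)}$. The auxiliary
spin enters as $\e_-$ and is exchanged with spin $j$, because $R(0;s)=[1]P$. At every other
site it meets an equal spin. The total weight is $a(\xi_j)$, and hence
\begin{equation}\label{B-xi}
  \ket{w;s}=\varphi(s)\prod_{j=1}^n a(\xi_j)\;\e_-^{\otimes n}\otimes\e_+^{\otimes(N-n)}.
\end{equation}
We now apply the operators $C(u_i;s-i)$, for $i=1,\dots,n$ in turn. The auxiliary spin must
leave as $\e_-$, and a site in the state $\e_+$ cannot change it from $\e_+$ to $\e_-$.
It therefore crosses the last $N-n$ sites as $\e_-$ and leaves them unchanged. These sites
see the height $s-i+(2i-n)$, so that by \eqref{vacuum} they contribute the factor
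\begin{equation*}
  \frac{[s+i-n-1]}{[s+i+N-2n-1]}\prod_{k>n}[u_i-\xi_k]
  =\eps\,\frac{[s+i-n-1]}{[s+i-1]}\prod_{k>n}[u_i-\xi_k].
\end{equation*}
The product over $i$ of the last fractions cancels $\varphi(s)\widetilde\varphi(s)$. The
first $n$ sites contribute the domain wall partition function $Z_n$ of \eqref{def-Z}. Thus
\begin{equation*}
  \moy{u;s\,|\,w;s}=\prod_{i=1}^n d(u_i)\,\prod_{j=1}^n\frac{\eps\,a(w_j)}{Q(w_j)}\cdot Z_n(u;w;s),
\end{equation*}
and \eqref{F-xi} follows from the evaluation \eqref{Z-W} of $Z_n$.
\end{proof}

The third lemma is the only place where the Bethe equations are needed.

\begin{lemma}\label{lem-shift}
Let $u$ be a solution of \eqref{Bethe}, and let $\xi$ be an inhomogeneity with
$Q(\xi)\ne0$. Then, for any $v'=(v_2,\dots,v_n)$,
\begin{equation}\label{shift}
  \alpha(\xi)\,F(\xi-1,v';s)=-\,\delta(\xi-1)\,F(\xi,v';s+1).
\end{equation}
\end{lemma}

\begin{proof}
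We may assume that $\xi=\xi_N$ and that $v'$ is generic. Let $\sigma^-$ be the lowering
operator of site $N$, and let
\begin{equation*}
  \psi=B(v_2;s)\cdots B(v_n;s-n+2)\ket{0}.
\end{equation*}
We relate both sides of \eqref{shift} to $\bra{u;s}\sigma^-\psi$.

At $z=\xi$ the leftmost factor of \eqref{monodromy} is $[1]P_{aN}$, which gives
$A(\xi;s)\sigma^-=0$ and $D(\xi;s)\sigma^-=B(\xi;s)$. Applying \eqref{eigen} to the vector
$\varphi(s+1)\sigma^-\psi$, we get
\begin{equation}\label{step1}
  \moy{u;s+1\,|\,\xi,v';s+1}=\omega_u\,t(\xi)\,\varphi(s+1)\,\bra{u;s}\sigma^-\psi .
\end{equation}

Next, denote by $B'$, $D'$ and $h'=h_1+\dots+h_{N-1}$ the operators of the first $N-1$
sites. By \eqref{monodromy},
\begin{equation*}
  B(z;s)=\begin{pmatrix}[z-\xi+1]&0\\0&b(z-\xi;s+h')\end{pmatrix}_{\!\![N]}B'(z;s)
         +c(z-\xi;s+h')\,\sigma^-D'(z;s).
\end{equation*}
It follows that
\begin{align*}
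  &B(\xi-1;s)\ket{0}=-\,d(\xi-1)\,\frac{[s-1]}{[s+N-1]}\,\sigma^-\ket{0},\\
  &B(z;s)\,\sigma^-=\frac{[z-\xi]}{[z-\xi+1]}\,\frac{[s+h'+1]}{[s+h']}\,\sigma^-B(z;s).
\end{align*}
In $\ket{\xi-1,v';s}$, let the operator with rapidity $\xi-1$ act first, at the height
$s-n+1$, and move the resulting $\sigma^-$ to the left. At the $p$-th commutation the sum
of the height and of $h'$ is $s+N-n-p$. The factors which depend on $s$ therefore
telescope:
\begin{equation*}
  \varphi(s)\,\frac{[s-n]}{[s+N-n]}\prod_{p=1}^{n-1}\frac{[s+N-n-p+1]}{[s+N-n-p]}
  =\eps\,\varphi(s)\,\frac{[s-n]}{[s+1]}
  =\eps\,\varphi(s+1)\,\frac{[s]}{[s+1]}.
\end{equation*}
The other factors make up $-d(\xi-1)\,\Delta(\xi,v')/\Delta(\xi-1,v')$, so that
\begin{equation}\label{step2}
  F(\xi-1,v';s)=-\,\eps\,d(\xi-1)\,\frac{\Delta(\xi,v')}{[s+1]}\,
  \varphi(s+1)\,\bra{u;s}\sigma^-\psi .
\end{equation}
Since $\omega_u t(\xi)=\eps\,\omega_u^2\,\alpha(\xi)/Q(\xi)$, the relations \eqref{step1}
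and \eqref{step2} give \eqref{shift}.
\end{proof}

We can now compute the scalar product at a fixed height. For a number or an operator $x$,
define the $n\times n$ matrix
\begin{multline}\label{def-Omega}
  \big[\Omega_\gamma(x)\big]_{ij}
  =\alpha(v_j)\,\big\{\rho_\gamma(u_i-v_j)-x\,\rho_\gamma(u_i-v_j+1)\big\}\\
  +\delta(v_j)\,\big\{\rho_\gamma(u_i-v_j)-x^{-1}\rho_\gamma(u_i-v_j-1)\big\}.
\end{multline}

\begin{prop}\label{prop-sc}
If $u$ is a solution of \eqref{Bethe}, then for arbitrary $v$ and $\gamma$,
\begin{equation}\label{partial}
  \moy{u;s\,|\,v;s}=\frac{[s]}{[s+\gamma+|u|-|v|]}\,\frac{\prod_{i=1}^n d(u_i)}{\Delta(v)}\,
  \det_n\big[\Omega_\gamma(X)\big]\cdot\frac{[s+\gamma]}{[s]}.
\end{equation}
\end{prop}

\begin{proof}
For $J\subset\{1,\dots,n\}$, let $v^J$ be obtained from $v$ by adding $1$ to $v_j$ for each
$j\in J$. We have $[\Omega_\gamma(X)]_{ij}=\alpha(v_j)M_i(v_j)-\delta(v_j)X^{-1}M_i(v_j+1)$.
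Expanding the determinant by columns and using $|v^J|=|v|+|J|$, we see that
\eqref{partial} is equivalent to
\begin{equation}\label{expansion}
  F(v;s)=\prod_{i=1}^n d(u_i)\sum_{J}\;\prod_{j\notin J}\alpha(v_j)
  \prod_{j\in J}\big(-\delta(v_j)\big)\cdot W(v^J;s+|J|).
\end{equation}
Both sides are meromorphic in $v$. We may thus suppose that no $v_j$ is congruent, modulo
$\Lambda+\mathbb{Z}$, to one of the $u_i$ or to another $v_k$. By Lemma~\ref{lem-lin}, both
sides are linear combinations of the monomials
$\prod_{j\notin J}a(v_j)\prod_{j\in J}d(v_j)$, with coefficients which are homogeneous of
degree one in each pair $(a(u_i),d(u_i))$. Let us fix $J$, set $w=v^J$, and show that the
two coefficients of the corresponding monomial agree.

To this end we change the chain. Let $K$ be a positive multiple of $2L$ with $N+K>5n$. The
function $\Pi(z)=\prod_{k=1}^K[z-\zeta+k]$ satisfies $\Pi(z+1)=\Pi(z)$, and we choose
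$\zeta$ so that $\Pi(u_i)\neq0$ for all $i$. By interpolation at no more than $5n$ points
(Appendix~\ref{app-theta}), there is a theta function $\tilde d$, with the same order and
norm as $d\,\Pi$, such that
\begin{equation}\label{aux}
  \tilde d=d\,\Pi\ \text{ at }u_i\text{ and }u_i+1,\qquad
  \tilde d(w_j)=0,\qquad \tilde d(w_j\pm1)\neq0,
\end{equation}
for all $i$ and $j$. Up to a constant factor, $\tilde d$ is the function $d$ of a chain of
$N+K$ sites whose first $n$ inhomogeneities are $w_1,\dots,w_n$. Passing to this chain
preserves $\eps$ and multiplies each pair $(a(u_i),d(u_i))$ by a non-zero number. Hence $u$
still solves the Bethe equations, and the two coefficients to be compared are multiplied
by the same non-zero number. It is enough to compare them on the new chain.

On this chain $d(v_j)=0\ne a(v_j)$ for $j\notin J$, and $a(v_j)=0\neq d(v_j)$ for $j\in J$.
Our monomial is thus the only one which does not vanish. Moreover $\alpha(w_j)\ne0$ for all
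$j$. Applying Lemma~\ref{lem-shift} once for each $j\in J$, and then
Lemma~\ref{lem-freeze}, we find
\begin{align*}
  F(v;s)&=\prod_{j\in J}\frac{-\delta(v_j)}{\alpha(w_j)}\cdot F(w;s+|J|)\\
  &=\prod_{i=1}^n d(u_i)\prod_{j\notin J}\alpha(v_j)\prod_{j\in J}\big(-\delta(v_j)\big)
    \cdot W(w;s+|J|).
\end{align*}
This is the term of \eqref{expansion} indexed by $J$, so the two coefficients agree.
\end{proof}

It remains to sum over the height. The choice $\gamma=|v|-|u|$ makes the first fraction in
\eqref{partial} equal to $1$. The number $x=\omega_v/\omega_u$ satisfies $x^L=1$, so that,
for any $L$-periodic function $g$ and any $m\in\mathbb{Z}$,
\begin{equation*}
  \sum_{s\,\in\, s_0+\mathbb{Z}/L\mathbb{Z}}x^s\,(X^mg)(s)
  =x^m\sum_{s\,\in\, s_0+\mathbb{Z}/L\mathbb{Z}}x^s\,g(s).
\end{equation*}
Taking $g(s)=[s+\gamma]/[s]$, we see that $X$ may be replaced by $x$ in \eqref{def-sc}.
This proves the theorem of \cite{LevT13}:

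\begin{thm}\label{th-main}
Let $N=2n+\aleph L$ with $\aleph\in\mathbb{Z}$, and let the inhomogeneities be arbitrary.
Let $u$ be a solution of the Bethe equations \eqref{Bethe} with parameter $\omega_u$, let
$v$ be arbitrary, and let $\omega_u^L=\omega_v^L=(-1)^{rn}$. Then
\begin{multline}\label{main}
  \mathbf{S}_n(u,\omega_u;v,\omega_v)
  =\Bigg\{\frac1L\sum_{s\,\in\, s_0+\mathbb{Z}/L\mathbb{Z}}
    \frac{\omega_v^s}{\omega_u^s}\,\frac{[\gamma+s]}{[s]}\Bigg\}\,
   \frac{\prod_{i=1}^n d(u_i)}{\prod_{j<k}[u_j-u_k][v_k-v_j]}\\
   \times\det_n\big[\Omega_\gamma(\omega_v/\omega_u)\big],
\end{multline}
where $\gamma=|v|-|u|$ and $\Omega_\gamma$ is given by \eqref{def-Omega}. The apparent
singularities of the right-hand side in $v$ are removable, since the left-hand side is
entire.
\end{thm}

\begin{rem}\label{rem-norm}
In the normalization of \cite{LevT13}, the operators $B(z;s)$ and $C(z;s)$ are divided by
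$a(z)$, and the vacuum eigenvalues $(a,d)$ become $(1,d/a)$. Dividing \eqref{main} by
$\prod_j a(u_j)a(v_j)$ therefore gives exactly Theorem~3.1 of \cite{LevT13}. In the same
way, \eqref{partial} is a compact form of Proposition~3.1 of that article.
\end{rem}

\section{Conclusion}
\label{sec-concl}

We have obtained the determinant formula of the cyclic SOS model from one evaluation,
\eqref{F-xi}, and one consequence of the eigenvalue equation, \eqref{shift}. These two
relations also account for the form of the result. The first one gives the part of each
column which is proportional to $a(v_j)$. The second one shows that the part proportional
to $d(v_j)$ is the same expression with shifted rapidity and height. At a fixed height the
scalar product is thus already a single determinant, with entries containing a shift
operator, and the sum over the height diagonalizes this operator.

The Bethe roots are never deformed, and no difference of inhomogeneities of the given
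chain occurs in a denominator. The homogeneous chain is therefore covered directly. The
rationality of $\eta$ is used to lengthen the chain as well as to sum over the height, so
that the argument as it stands is specific to the cyclic model.

\appendix

\section{Theta functions}
\label{app-theta}

We use the following classical facts, in the terminology of \cite{Ros09}. A theta function
of order $m$ and norm $\nu$ is an entire function such that
\begin{equation*}
  f(z+1/\eta)=(-1)^mf(z),\qquad
  f(z+\tau/\eta)=(-1)^me^{2\pi i\eta(\nu-mz)-\pi i\tau m}f(z).
\end{equation*}
A product of factors $[z-z_k]$, divided by such factors, has this quasi-periodicity if the
number of zeros minus the number of poles is $m$, and the sum of the zeros minus the sum of
the poles is $\nu$. A non-zero theta function has $m$ zeros modulo $\Lambda$, whose sum is
$\nu$ modulo $\Lambda$. It is proportional to $\prod_k[z-z_k]$ for any representatives
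$z_k$ of these zeros with sum $\nu$.

Consequently, a theta function is zero if it vanishes at $m$ points which are distinct
modulo $\Lambda$ and whose sum is not in $\nu+\Lambda$. On the other hand, its values at
fewer than $m$ distinct points can be prescribed freely. Indeed, a product vanishing at all
these points but one still has two free zeros, which can be used to fix the norm while
avoiding the last point.

We also need the determinant of Frobenius \cite{Fro82}, which in our notation reads
\begin{equation}\label{Frobenius}
  \det_n\big[\rho_\gamma(u_i-w_j)\big]
  =\frac{[\gamma+|u|-|w|]}{[\gamma]}\,\frac{\Delta(w)}{\prod_{j=1}^n Q(w_j)}.
\end{equation}

\section{The domain wall partition function}
\label{app-part}

For a chain of $n$ sites with inhomogeneities $w_1,\dots,w_n$, let
\begin{equation}\label{def-Z}
  Z_n(u;w;s)=\bra{0}C(u_n;s-n)\cdots C(u_1;s-1)\,\e_-^{\otimes n}.
\end{equation}
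We prove Rosengren's formula \cite{Ros09} in the form
\begin{equation}\label{Z-W}
  Z_n(u;w;s)=\frac{[s]}{\Delta(w)}\prod_{j=1}^n Q(w_j)\,Q(w_j-1)\cdot W(w;s).
\end{equation}
As in \cite{Ros09}, we use an induction of Korepin's type. We first show that the
right-hand side does not depend on $\gamma$, so that one recursion relation is enough. All
parameters may be taken generic.

Denote the right-hand side of \eqref{Z-W} by $Y_n$, and set $y=|u|-|w|$. Expanding the
determinant by columns and using \eqref{Frobenius}, we obtain
\begin{multline}\label{Y-sum}
  Y_n=\sum_{S\subset\{1,\dots,n\}}(-1)^{|S|}\,
  \frac{[s]\,[\gamma+s-|S|]\,[\gamma+y+|S|]}{[s-|S|]\,[\gamma]\,[\gamma+s+y]}\\
  \times\prod_{j\in S}Q(w_j)\prod_{j\notin S}Q(w_j-1)
  \prod_{j\in S,\;k\notin S}\frac{[w_k-w_j+1]}{[w_k-w_j]}.
\end{multline}
This is an elliptic function of $\gamma$, with at most simple poles at $0$ and $-s-y$. At
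$\gamma=0$ we have $[\gamma+s-|S|]/[s-|S|]=1$, so the residue there is proportional to that
of $\det_n[\rho_\gamma(u_i-w_j)-\rho_\gamma(u_i-w_j+1)]$. This residue vanishes, because
each entry is regular at $\gamma=0$. An elliptic function cannot have just one simple pole,
and $Y_n$ is therefore independent of $\gamma$. Since its only possible pole in $u_1$ moves
with $\gamma$, it is entire in $u_1$. By \eqref{Y-sum}, it is a theta function of $u_1$ of
order $n$ and norm $|w|+s-n$.

The same is true of $Z_n$. Indeed, the component of $C(u_1;s-1)\,\e_-^{\otimes n}$ in which
spin $k$ is raised depends on $u_1$ only through the factor
\begin{equation}\label{component}
  \prod_{j<k}[u_1-w_j]\cdot[s-k-u_1+w_k]\cdot\prod_{j>k}[u_1-w_j+1].
\end{equation}
Furthermore, $Y_n$ is clearly symmetric in $w$. So is $Z_n$, by Lemma~\ref{lem-lin} and
\eqref{B-xi} with $N=n$. As $[s-n]\neq0$, it suffices to prove that $Y_n=Z_n$ at $u_1=w_1$.

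At this point only $k=1$ survives in \eqref{component}. The first spin is then $\e_+$ for
all the other operators $C$, and it raises by one the height seen by the remaining sites.
Hence
\begin{equation*}
  Z_n\big|_{u_1=w_1}=\prod_{k=1}^n[w_1-w_k+1]\,\prod_{i=2}^n[u_i-w_1+1]\cdot
  Z_{n-1}(u_2,\dots,u_n;w_2,\dots,w_n;s).
\end{equation*}
In \eqref{Y-sum}, the terms with $1\in S$ vanish at $u_1=w_1$. In the other terms, the index
$j=1$ contributes $Q(w_1-1)$, and each index $j>1$ contributes an extra factor
$[w_1-w_j+1]$, whether or not it belongs to $S$. Thus $Y_n$ obeys the same recursion. Since
$Y_0=Z_0=1$, this proves \eqref{Z-W}.

\section{Commutation relations}
\label{app-com}

Let $T$ be the monodromy matrix \eqref{monodromy}, and let $h=h_1+\dots+h_N$. The dynamical
Yang--Baxter equation implies \cite{FelV96}
\begin{multline*}
  R_{a_1a_2}(x-y;s+h)\,T_{a_1}(x;s)\,T_{a_2}(y;s+h_{a_1})\\
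  =T_{a_2}(y;s)\,T_{a_1}(x;s+h_{a_2})\,R_{a_1a_2}(x-y;s).
\end{multline*}
Two entries of this relation state that $B(x;s)B(y;s-1)$ and $C(x;s)C(y;s+1)$ are symmetric
in $x$ and $y$. With the shorthand $\mathsf a=[x-y+1]$, $b_s=b(x-y;s)$, and similarly for
the other weights, five other entries read
\begin{align}
  \bar b_s\,A(y;s)B(x;s+1)&=\mathsf a\,B(x;s)A(y;s-1)-c_s\,B(y;s)A(x;s-1),\label{AB}\\
  \bar b_{s+h}\,D(x;s)B(y;s-1)&=\mathsf a\,B(y;s)D(x;s-1)-\bar c_{s+h}\,B(x;s)D(y;s-1),\label{DB}\\
  \bar b_{s+h}\,C(x;s)B(y;s+1)&=b_s\,B(y;s)C(x;s-1)+\bar c_s\,A(y;s)D(x;s+1)\nonumber\\
  &\qquad-\bar c_{s+h}\,A(x;s)D(y;s+1),\label{CB}\\
  \bar b_{s+h}\,C(x;s)A(y;s+1)&=\mathsf a\,A(y;s)C(x;s+1)-\bar c_{s+h}\,A(x;s)C(y;s+1),\label{CA}\\
  \bar b_s\,C(y;s)D(x;s+1)&=\mathsf a\,D(x;s)C(y;s-1)-c_s\,D(y;s)C(x;s-1).\label{CD}
\end{align}

Finally, we recall how \eqref{eigen} follows by the standard algebraic Bethe Ansatz
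argument. Move $A(z;s-1)$ and $D(z;s+1)$ to the left by means of \eqref{CA} and \eqref{CD}.
On $\bra{0}$ they have the eigenvalues \eqref{vacuum}. In the terms where they keep the
rapidity $z$, the factors depending on the height telescope to
\begin{equation*}
  \frac{[s+n-1]}{[s-1]}=\frac{\widetilde\varphi(s)}{\widetilde\varphi(s-1)}
  \qquad\text{and}\qquad
  \eps\,\frac{[s]}{[s+n]}=\eps\,\frac{\widetilde\varphi(s)}{\widetilde\varphi(s+1)}
\end{equation*}
respectively, and these terms add up to $t(z)\bra{u;s}$. By symmetry, the term in which $z$
replaces $u_j$ can be computed with $u_j$ in the rightmost operator $C$. It is equal to
\begin{equation*}
  \eps\,\omega_u\,\frac{[s+z-u_j]}{[s]\,[z-u_j]}\;
  \frac{\alpha(u_j)+\delta(u_j)}{\prod_{i\neq j}[u_i-u_j]}\;
  \bra{u_1,\dots,u_{j-1},z,u_{j+1},\dots,u_n;s},
\end{equation*}
and vanishes by \eqref{Bethe}.

\begin{thebibliography}{99}

\bibitem{AlbBFPR00}
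T.-D. Albert, H. Boos, R. Flume, R. H. Poghossian and K. Ruhlig,
\emph{An $F$-twisted XYZ model}, Lett. Math. Phys. \textbf{53} (2000) 201.

\bibitem{Bax73}
R. J. Baxter,
\emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg
chain I, II, III}, Ann. Phys. \textbf{76} (1973) 1, 25, 48.

\bibitem{BelS19}
S. Belliard and N. A. Slavnov,
\emph{Why scalar products in the algebraic Bethe ansatz have determinant representation},
JHEP \textbf{10} (2019) 103, arXiv:1908.00032.

\bibitem{FelV96}
G. Felder and A. Varchenko,
\emph{Algebraic Bethe ansatz for the elliptic quantum group $E_{\tau,\eta}(sl_2)$},
Nucl. Phys. B \textbf{480} (1996) 485, arXiv:q-alg/9605024.

\bibitem{Fro82}
G. Frobenius,
\emph{\"Uber die elliptischen Functionen zweiter Art},
J. Reine Angew. Math. \textbf{93} (1882) 53.

\bibitem{Ize87}
A. G. Izergin,
\emph{Partition function of the six-vertex model in a finite volume},
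Sov. Phys. Dokl. \textbf{32} (1987) 878.

\bibitem{KitMT99}
N. Kitanine, J. M. Maillet and V. Terras,
\emph{Form factors of the XXZ Heisenberg spin-$1/2$ finite chain},
Nucl. Phys. B \textbf{554} (1999) 647, arXiv:math-ph/9807020.

\bibitem{Kor82}
V. E. Korepin,
\emph{Calculation of norms of Bethe wave functions},
Commun. Math. Phys. \textbf{86} (1982) 391.

\bibitem{LevT13}
D. Levy-Bencheton and V. Terras,
\emph{Algebraic Bethe Ansatz approach to form factors and correlation functions of the
cyclic eight-vertex solid-on-solid model},
J. Stat. Mech. (2013) P04015, arXiv:1212.0246.

\bibitem{Lia19}
A. Liashyk,
\emph{New approach to scalar products of Bethe vectors}, arXiv:1907.11875.

\bibitem{MaiT00}
J. M. Maillet and V. Terras,
\emph{On the quantum inverse scattering problem},
Nucl. Phys. B \textbf{575} (2000) 627.

\bibitem{Ovc00}
A. A. Ovchinnikov,
\emph{Direct proof for the scalar product with Bethe eigenstate in spin chains},
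arXiv:math-ph/0012042.

\bibitem{Ros09}
H. Rosengren,
\emph{An Izergin--Korepin-type identity for the 8VSOS model, with applications to
alternating sign matrices},
Adv. Appl. Math. \textbf{43} (2009) 137, arXiv:0801.1229.

\bibitem{Sla89}
N. A. Slavnov,
\emph{Calculation of scalar products of wave functions and form factors in the framework
of the algebraic Bethe ansatz}, Theor. Math. Phys. \textbf{79} (1989) 502.

\bibitem{SlaZZ20}
N. Slavnov, A. Zabrodin and A. Zotov,
\emph{Scalar products of Bethe vectors in the 8-vertex model},
JHEP \textbf{06} (2020) 123, arXiv:2005.11224.

\bibitem{Whe11}
M. Wheeler,
\emph{Free fermions in classical and quantum integrable models}, arXiv:1110.6703.

\end{thebibliography}

\end{document}
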